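\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\bbeta}{\overline{\beta}}

\begin{document}
\title{Basepoints and transverse invariants from Khovanov-type homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collari attached two cycles to a closed braid in a family of deformations of the
Khovanov complex, and showed that transverse Markov moves preserve them. We give
a simpler proof, valid over any commutative ring. Each cycle is the image of
$1\otimes\dots\otimes1$ under a product of basepoint operators, and this product
kills every resolution except the oriented one. This one fact yields both the
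cycle condition and the invariance under all braid-like second and third
Reidemeister moves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations and background}

Transverse links in $(\mathbb{R}^3,\ker(dz+x\,dy-y\,dx))$ can be studied through
braids. Each of them is transversely isotopic to a closed braid \cite{Ben}. Two
closed braids are transversely isotopic exactly when they differ by
\emph{transverse Markov moves}: braid relations, conjugations, and positive
stabilizations and destabilizations \cite{OS,Wr}. On closures, the first two
kinds of move are composed of planar isotopies and braid-like second and third
Reidemeister moves. A stabilization adds a curl to the innermost strand.

Plamenevskaya \cite{Pla} found a cycle $\psi$ in the Khovanov complex of a closed
braid which these moves preserve. Lipshitz, Ng and Sarkar \cite{LNS} refined it
to two cycles $\psi^\pm$ in a filtered deformation, which are versions of Lee's
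canonical generators \cite{Lee}. Collari \cite{Col} showed that both
constructions are instances of a pair of cycles $\beta,\bbeta$, defined when the
quadratic polynomial underlying the theory splits. The behaviour of such cycles
under general Reidemeister moves is studied in \cite{Ras,San,SS,KS}.

Collari's proof evaluates the map of each move on the cycle, and checks that the
components outside the oriented resolution vanish. For the third move this calls
for a lemma on mapping cones. In the related argument of Sano and Sato \cite{SS}
it calls for an examination of the chain homotopy which enters the map.

\subsection*{Statement of results}

Our purpose is to prove Collari's invariance theorem \cite[Theorem 1.3]{Col}
without these verifications. Below, a braid is a word in the Artin generators,
$C(B)$ is the complex of its closure, and $\Phi_\Sigma$ is the chain map of a
sequence of moves $\Sigma$. The maps are those of \cite{Col}, and are recalled in
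Subsection~\ref{sub:maps}.

\begin{theorem}[Collari]\label{thm:main}
Let $R$ be a commutative ring, let $x_1,x_2\in R$, and consider the Khovanov-type
theory of $R[X]/((X-x_1)(X-x_2))$. For every braid $B$, the chains
$\beta(B),\bbeta(B)\in C^0(B)$ of Subsection~\ref{sub:cycles} are cycles, and the
following hold.
\begin{enumerate}
\item If $\Sigma$ is a sequence of transverse Markov moves from $B$ to $B'$, then
\[
\Phi_\Sigma(\beta(B))=\beta(B'),\qquad \Phi_\Sigma(\bbeta(B))=\bbeta(B').
\]
\item If $\Sigma$ is a negative stabilization from $B$ to $B'$, then there are
$y,\overline y\in C^{-1}(B')$ with
\begin{align*}
(x_1-x_2)\,\Phi_\Sigma(\beta(B))&=\pm\beta(B')+dy,\\
(x_1-x_2)\,\Phi_\Sigma(\bbeta(B))&=\mp\bbeta(B')+d\overline y.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Col} the ring is a quotient of a polynomial ring over a field. Two
primes are misplaced in the printed form of (2) there; the form above is the one
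proved in \cite[Proposition 4.2]{Col}.
\end{remark}

The idea is to write $\beta=\Pi(\one)$, where $\one=1\otimes\dots\otimes1$ lies
in the oriented resolution and $\Pi$ multiplies the strands alternately by
$X-x_1$ and $X-x_2$. The operator $\Pi$ kills all other resolutions, and it
commutes with the differential and with the map $\Phi$ of any braid-like second
or third move. Hence
\[
d\beta=\Pi(d\one)=0,\qquad \Phi(\beta)=\Pi(\Phi(\one))=\beta .
\]
The components of $\Phi(\one)$ outside the oriented resolution never have to be
computed. Stabilizations take a few more lines, and there our computation is the
one in \cite{Col}. No result of \cite{Col} is used.

The closest precedent is due to Grigsby and Wehrli \cite{GW}. In the undeformed
theory over $\mathbb{F}_2$, they observed that the product of the basepoint
operators of a closed braid sends $\one$ to $\psi$ and kills all other
generators. They used this to show that an $n$-braid which closes to the
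$n$-component unlink is trivial. Our Lemma~\ref{lem:key} is a deformation of
their observation. What we add is the alternation of the two factors, needed
because $(X-x_i)^2$ need not vanish, and the application to invariance. For
basepoint operators and their compatibility with Reidemeister maps, see
\cite{HN}. A different way to single out $\psi$ is as the generator of the lowest
level of the annular filtration \cite{HS}; Akhmechet \cite{Akh} deformed that
filtration using the same alternating factors. We need no filtration or quantum
grading.

For completeness we end with a short proof of the accompanying uniqueness
theorem, which is stated for unique factorization domains in
\cite[Theorem 1.4]{Col}.

\begin{theorem}[Collari]\label{thm:unique}
Let $R$ be an integral domain. Suppose that to each braid $B$ is assigned a
non-zero pure tensor $v(B)$ in the oriented resolution, and that
$\Phi_\Sigma(v(B))=v(B')$ for every sequence $\Sigma$ of transverse Markov moves
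from $B$ to $B'$. Then each $v(B)$ is an $R$-multiple of $\beta(B)$ or of
$\bbeta(B)$.
\end{theorem}

\section{Frobenius algebras}

Fix a commutative ring $R$ and elements $x_1,x_2\in R$, possibly equal. Put
\[
x_\circ=X-x_1,\qquad x_\bullet=X-x_2,\qquad A=R[X]/(x_\circ x_\bullet),
\]
and let a bar exchange $x_\circ$ and $x_\bullet$. The algebra $A$, with
multiplication $m$, is Frobenius. Its co-unit is given by $\epsilon(1)=0$ and
$\epsilon(X)=1$, and its co-multiplication is the $A$-bimodule map $\Delta$ with
\[
\Delta(1)=X\otimes1+1\otimes X-(x_1+x_2)\,1\otimes1 .
\]
For either $x\in\{x_\circ,x_\bullet\}$ this reads
$\Delta(1)=\overline x\otimes1+1\otimes x$. Therefore
\begin{equation}\label{eq:alg}
x\overline x=0,\qquad \epsilon(x)=1,\qquad \Delta(x)=x\otimes x,\qquad
m\Delta(1)=x+\overline x .
\end{equation}

\section{Khovanov-type homologies}

This section contains only definitions: first the complex, then the maps which
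appear in Theorem~\ref{thm:main}.

\subsection{The complex}

Let $D$ be an oriented link diagram. A \emph{resolution} of $D$ is a choice of
the $0$- or $1$-smoothing at each crossing. It contributes to $C(D)$ a tensor
product of copies of $A$, one for each of its circles; the factors of a pure
tensor are called \emph{labels}. Its homological degree is the number of
$1$-smoothings minus the number of negative crossings of $D$. In particular, the
oriented resolution has degree $0$. The differential $d$ is a signed sum of
\emph{saddles}, each of which changes a $0$-smoothing to a $1$-smoothing and acts
by $m$ or $\Delta$ \cite{Kh1,Kh2}.

Two choices of signs give complexes related by an isomorphism which is
$\pm\mathrm{id}$ on each resolution. We always identify them by the one which is
the identity on the oriented resolution. (Some such normalization is implicit in
the exact equalities of Theorem~\ref{thm:main}.)

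\subsection{The maps associated to the moves}\label{sub:maps}

We follow \cite[Section 4]{BN} and \cite[Section 4]{Col}. Planar isotopies induce
the tautological identifications, and a sequence of moves induces the composite
of the maps below. Signs written $\pm$ will not matter.

\smallskip\noindent\emph{First move.}
If $D'$ is $D$ with a curl added, then $C(D')=(C(D)\otimes A)\oplus C(D)$ as
modules. The first summand comes from the oriented smoothing of the new crossing,
and its last factor belongs to the new circle. Write $a$ for the label of the
circle where the curl is attached, and omit the other labels, which do not
change. A positive curl is added by $\Phi^+$ and removed by $\Psi^+$, and a
negative curl is added by $\Phi^-$, where
\[
\Phi^+(a)=a\otimes m\Delta(1)-\Delta(a),\qquad
\Psi^+(a\otimes a')=\epsilon(a')\,a,\qquad
\Phi^-(a)=a\otimes1 .
\]
The map $\Psi^+$ is zero on the second summand. For a negative curl, the second
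summand is shifted down by one degree, and the component of $d$ from it to the
first summand is $\pm\Delta$.

\smallskip\noindent\emph{Second move.}
Let $D'$ be obtained by inserting $\sigma_i\sigma_i^{-1}$ or
$\sigma_i^{-1}\sigma_i$ in a closed braid $D$. The oriented smoothing of both new
crossings gives back $D$. The opposite smoothing of both gives a small circle,
together with a diagram which differs from $D$ by a saddle $S$. In terms of these
two summands of $C(D')$, the insertion and removal maps are
\begin{equation}\label{eq:R2}
z\longmapsto\bigl(z,\ \pm S(z)\otimes1\bigr),\qquad
(z,\ w\otimes a)\longmapsto z\pm\epsilon(a)\,S(w).
\end{equation}
The removal map is zero on the other two summands.

\smallskip\noindent\emph{Third move.}
Let $D$ and $D'$ differ by
$\sigma_i^{-1}\sigma_j\sigma_i\leftrightarrow\sigma_j\sigma_i\sigma_j^{-1}$, with
$|i-j|=1$. Smoothing the middle crossing gives $C(D)=C(D_0)\oplus C(D_1)$ as
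modules, and likewise for $D'$. The oriented smoothings $D_0$ and $D_0'$ contain
$\sigma_i^{-1}\sigma_i$ and $\sigma_j\sigma_j^{-1}$. Let $f$ remove the former
pair and let $g$ insert the latter, as in \eqref{eq:R2}. In either direction, the
map of the move is defined by the cone construction of \cite[Lemma 4.5]{BN}, and
has the shape
\begin{equation}\label{eq:R3}
\begin{pmatrix}gf&0\\ *&*\end{pmatrix}\colon
C(D_0)\oplus C(D_1)\longrightarrow C(D_0')\oplus C(D_1').
\end{equation}
The starred entries are again given by cobordisms inside the disc of the move.
Every other braid-like third move is a composite of such a move with braid-like
second moves (cf.\ \cite{Pol}), and its map is defined as the composite.

\smallskip
In particular, the maps \eqref{eq:R2} and \eqref{eq:R3} are \emph{local}: they
are linear combinations of composites of isotopies, saddles, births and deaths of
circles, all taking place in the disc of the move.

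\section{Transverse invariants in Khovanov-type homologies}

We first introduce the cycles and the operator $\Pi$. We then treat the moves,
and deduce the two theorems.

\subsection{The $\beta$-cycles}\label{sub:cycles}

Let $B$ be a braid on $n$ strands. The oriented resolution of its closure
consists of $n$ concentric circles, which we number from the outside in. Put
$b_i=x_\circ$ for $i$ odd and $b_i=x_\bullet$ for $i$ even. In this resolution
define
\[
\one_B=1\otimes\dots\otimes1,\qquad
\beta(B)=b_1\otimes\dots\otimes b_n,\qquad
\bbeta(B)=\overline b_1\otimes\dots\otimes\overline b_n .
\]
The last two are the chains of \cite{Col} when closures are drawn clockwise; the
other convention swaps their names. Exchanging $x_1$ and $x_2$ also swaps them,
and alters neither the complex nor the maps. So it is enough to consider $\beta$.

Choose a ray from the braid axis which avoids the crossings. It meets the diagram
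in points $p_1,\dots,p_n$, numbered from the outside in. Let
$\Pi\colon C(B)\to C(B)$ be the operator which, in every resolution and for every
$i$, multiplies the label of the circle through $p_i$ by $b_i$. Whichever ray is
chosen,
\[
\Pi(\one_B)=\beta(B).
\]

\begin{lemma}\label{lem:key}
The operator $\Pi$ vanishes on every resolution other than the oriented one. It
commutes with $d$, and with every local map whose disc misses the ray.
\end{lemma}

\begin{proof}
Given a non-oriented resolution, travel around the axis from the ray to the first
crossing $\sigma_i^{\pm1}$ whose smoothing is not the oriented one. Up to that
point the strands are parallel, and there the $i$-th strand is joined to the
$(i+1)$-st. So $p_i$ and $p_{i+1}$ lie on the same circle, and its label is
multiplied by $b_ib_{i+1}=0$.

Multiplication at $p_i$ commutes with saddles, because $m$ and $\Delta$ are
$A$-bimodule maps. It commutes with births and deaths away from the ray, because
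these concern circles which do not contain $p_i$.
\end{proof}

\begin{proposition}\label{prop:cycle}
The chain $\beta(B)$ is a cycle.
\end{proposition}

\begin{proof}
We have $d\beta(B)=\Pi(d\one_B)$, and $\Pi$ vanishes outside degree $0$.
\end{proof}

\subsection{Second and third Reidemeister moves}

\begin{proposition}\label{prop:braid}
If $\Phi\colon C(B)\to C(B')$ is the map of a braid-like second or third move,
then $\Phi(\beta(B))=\beta(B')$.
\end{proposition}

\begin{proof}
It suffices to consider \eqref{eq:R2} and \eqref{eq:R3}. The removal map sends
$\one$ to $\one$, and the insertion map sends $\one$ to $\one$ plus a term in a
non-oriented resolution. The map \eqref{eq:R3} sends $\one$ to $gf(\one)$ plus
terms in $C(D_1')$, where no resolution is oriented. In every case, then,
\[
\Phi(\one_B)=\one_{B'}+(\text{terms in non-oriented resolutions}).
\]
Choose the ray to miss the disc of the move. By Lemma~\ref{lem:key},
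\[
\Phi(\beta(B))=\Phi\,\Pi(\one_B)=\Pi\,\Phi(\one_B)=\Pi(\one_{B'})=\beta(B').
\qedhere
\]
\end{proof}

\begin{remark}
The shape of the maps serves only to fix a unit. Since $Ab_i=Rb_i$, the image of
$\Pi$ is the complex $R\,\beta(B)$, free of rank one and concentrated in degree
$0$. Take any homotopy equivalence $C(B)\to C(B')$ which, together with its
inverse and the homotopies, is local in a disc missing the ray. It restricts to a
homotopy equivalence $R\,\beta(B)\to R\,\beta(B')$, which for degree reasons is
an isomorphism. So it sends $\beta(B)$ to a unit multiple of $\beta(B')$.
\end{remark}

\subsection{First Reidemeister move}

\begin{proposition}\label{prop:stab}
Let $B'$ be a stabilization of the $n$-braid $B$. If it is positive, then
$\Phi^+(\beta(B))=\beta(B')$ and $\Psi^+(\beta(B'))=\beta(B)$. If it is negative,
then for some $y\in C^{-1}(B')$
\[
(x_1-x_2)\,\Phi^-(\beta(B))=(-1)^{n-1}\beta(B')+dy .
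\]
\end{proposition}

\begin{proof}
Put $x=b_n$, so that $\beta(B')=\beta(B)\otimes\overline x$. In the positive
case, \eqref{eq:alg} gives
\[
\Phi^+(x)=x\otimes(x+\overline x)-x\otimes x=x\otimes\overline x,\qquad
\Psi^+(x\otimes\overline x)=x .
\]
In the negative case, the copy of the cycle $\beta(B)$ in the second summand of
$C(B')$ has boundary $\pm\beta(B)\otimes x$, because $\Delta(x)=x\otimes x$.
Since $\overline x-x=(-1)^{n-1}(x_1-x_2)$, the chain
\[
(-1)^{n-1}(x_1-x_2)\,\Phi^-(\beta(B))
=\beta(B)\otimes\overline x-\beta(B)\otimes x
\]
differs from $\beta(B')$ by a boundary.
\end{proof}

\subsection{The $\beta$-invariants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chains are cycles by Proposition~\ref{prop:cycle}. A planar isotopy of closed
braids preserves the oriented resolution and the order of its circles, and hence
preserves $\beta$. The remaining moves are covered by
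Propositions~\ref{prop:braid} and~\ref{prop:stab}. Exchanging $x_1$ and $x_2$
gives the assertions for $\bbeta$, with the opposite sign in~(2).
\end{proof}

\subsection{A uniqueness property}

As in \cite{Col}, uniqueness is forced by the second move.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Write $v(B)=a_1\otimes\dots\otimes a_n$, where each $a_i$ is a non-zero
polynomial in $X$ of degree at most one. Suppose first that $n\ge2$, and insert
$\sigma_i\sigma_i^{-1}$. The image of $v(B)$ must lie in the oriented resolution,
so $S(v(B))=0$ by \eqref{eq:R2}. As $A$ is free over a domain, this means that
$a_ia_{i+1}=0$ in $A$. The polynomial $a_ia_{i+1}$ is therefore a non-zero scalar
multiple of $(X-x_1)(X-x_2)$. Thus $a_i$ and $a_{i+1}$ have degree one, and their
roots are $x_1$ and $x_2$ in some order. The roots alternate with $i$, so $v(B)$
is $\beta(B)$ or $\bbeta(B)$ times the product of the leading coefficients.

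If $n=1$, apply this to a positive stabilization of $B$, and destabilize using
Theorem~\ref{thm:main}.
\end{proof}

By Theorem~\ref{thm:main}, the coefficient and the choice between $\beta$ and
$\bbeta$ depend only on the transverse link. Conversely, every such choice with
non-zero coefficients defines an assignment $v$ as in Theorem~\ref{thm:unique}.

\end{document}
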